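\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\loss}{\mathrm{loss}}

\begin{document}

\title{Bayesian Sequential Auctions without Retaliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goods often come up for sale one at a time, each in its own auction and in an
arbitrary order. Syrgkanis and Tardos showed that first price auctions run in
this way have constant Bayes-Nash price of anarchy when each bidder wants one
item. When bidders want more, the price of anarchy is linear in the number $m$
of items, because a bidder who competes for one item can be punished on the
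next. We show that this loss can be avoided by changing only the single-item
auction. Our auctions use no prior, collect one sealed bid per bidder for each
item, and allocate and charge at once. The sellers share nothing but an initial
lottery over the bidders, and they report results privately. With independent
types we obtain a price of anarchy of $2+O(1/\sqrt n)$, and never more than $6$,
for $n$ XOS bidders, and of $O(\log\log m)$ for subadditive bidders. With
arbitrarily correlated types we obtain $O(\log\log m)$ for submodular bidders,
even if they learn their values only as the sale proceeds. The bounds hold at
every Bayes-Nash equilibrium, up to an additive term that vanishes with the bid
increment. The main idea is to order the bidders so that nobody can react to a
later bidder, and to recover the price information that this cuts off from
bidders who do not know whether they are first or last.
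\end{abstract}

\section{Introduction}

Few markets can gather all their goods in one place and solve a single
allocation problem. Items belong to different sellers, become available at
different times, and are sold as they come. A theory of simple auctions should
tell us whether such a market can work well when the buyers plan ahead.

For bidders who want a single item it can. Paes Leme, Syrgkanis and Tardos
\cite{PST12} bounded the price of anarchy of sequential first price auctions
under full information, and Syrgkanis and Tardos \cite{ST12} proved a bound of
$2e/(e-1)\approx 3.16$ in the Bayesian setting. Beyond unit demand the picture
is very different. The price of anarchy is linear in the number of items for
submodular bidders \cite{PST12}, and even when every bidder is either additive
or unit-demand \cite{FLS13}. Simultaneous first price auctions, in contrast,
lose at most a factor of $2$ for all subadditive bidders \cite{FFGL13}. The
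known remedies change the market itself: in a draft auction \cite{DMS13}, for
instance, all items are on the table from the start and the winner of each round
chooses among them. This leaves a basic question. Is there a prior-free auction
that is efficient when it is run separately for each item, in an order that we
do not control?

The obstacle is retaliation. Price of anarchy proofs argue that if an item is
cheap, then a bidder who values it could have bought it. In a sequential sale
the others notice the purchase, and the later prices need no longer resemble the
equilibrium prices. A unit-demand bidder does not care, since he has finished
shopping. Any other bidder does. Keeping the results private is not enough,
because the displaced winner knows that he lost.

We remove retaliation by ordering the bidders, so that what a bidder wins, pays
and learns does not depend on the bids of those after him. This creates a new
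difficulty. An early bidder must be stopped from taking an item that a later
bidder values much more, yet his price may not depend on the later bidder's bid,
and the seller has no prior from which to compute it.

We give two ways around this difficulty. In the first, a few bidders are drafted
as \emph{appraisers} and estimate the price of each item. The estimates of one
of them, chosen in secret, serve as reserve prices. The others are paid for
accuracy. No appraiser knows whether he is at the head of the order, where he
sets the reserves, or at the end, where he is paid. He is therefore paid only in
the event that nobody can react to him. At equilibrium this forces each reserve
to be neither so low that the item is usually gone, nor much higher than the
item's expected revenue. In the second method the price of each item climbs a
\emph{ladder} as it is shown to random groups of bidders. The step rule is
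chosen so that the search recovers from misleading answers.

\subsection{Our Results}

Throughout, there are $n$ bidders and $m$ items. Bids move in increments of an
arbitrarily small $\eps$. Each theorem displays an additive loss of $O(m\eps)$,
which we ignore when quoting ratios.

In Section~\ref{sec:indep} we study independent types, the informational setting
of the matching market theorem of \cite{ST12}. We prove that the appraised
auction has Bayes-Nash price of anarchy $2+O(1/\sqrt n)$ for XOS valuations
(Theorem~\ref{thm:xos}). This class contains all unit-demand, additive and
submodular valuations, and so includes the instances behind the linear lower
bounds. For large $n$ the ratio is smaller than the $3.16$ that \cite{ST12} give
for first price auctions with unit demand. For submodular bidders who learn
their values over time the ratio is $4+O(1/\sqrt n)$
(Corollary~\ref{cor:evolving}). For general subadditive valuations it is
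$O(\log\log m)$ (Theorem~\ref{thm:subadd}).

In Section~\ref{sec:corr} we drop independence. We prove that the ladder auction
has price of anarchy $O(\log\log m)$ for submodular valuations
(Theorem~\ref{thm:corr}). The types may be arbitrarily correlated, and the
bidders may receive arbitrary signals about each other and about future items
during the sale.

We know of no earlier sublinear bound for prior-free auctions that sell items
separately, in an arbitrary order, to forward-looking bidders from these
classes. Our bounds cover every Bayes-Nash equilibrium, so they also cover
perfect Bayesian and sequential equilibria. They need no restriction on
overbidding or on beliefs off the equilibrium path.

The results have limits. They concern new auction rules, which may leave items
unsold, and the proofs need results to be reported privately. The appraisers
receive a subsidy, although it vanishes with $\eps$. Some of the incentives are
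strict but small, so our claims are about exact equilibria. We have not
optimized the constants in the two $O(\log\log m)$ bounds, and we prove no
matching lower bounds.

\subsection{Related Work}

The efficiency of sequential item auctions was studied in
\cite{PST12,ST12,FLS13}, and Syrgkanis and Tardos \cite{ST13} extended the
unit-demand bounds to sequences of smooth mechanisms. Draft auctions have price
of anarchy $O(\log m)$ for XOS and $O(\log^2 m)$ for subadditive bidders
\cite{DMS13}. The single-bid auction of \cite{DMSW15} achieves $O(\log m)$ for
subadditive bidders. Both let bidders choose bundles from the whole stock.
Simultaneous item auctions have constant price of anarchy with independent types
\cite{CKS08,FFGL13}, but in the second price format correlation makes it
polynomial \cite{BR11,FFGL13}. Bergemann and H\"orner \cite{BH18} show how
strongly disclosure can affect the outcome of repeated first price auctions.

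When the designer knows the prior, efficient dynamic mechanisms exist
\cite{BV10,AS13}, and prophet inequalities give good posted prices. The proof of
Theorem~\ref{thm:xos} combines Samuel-Cahn's median rule \cite{SC84} with the
accounting of Feldman, Gravin and Lucier \cite{FGL15}. The telescoping sum in
Theorem~\ref{thm:subadd} is due to D\"utting, Kesselheim and Lucier
\cite{DKL20}. Correa and Cristi \cite{CC23} obtain a constant for subadditive
bidders who arrive one at a time, with a known prior. Buying information about
the prior from the bidders is an established idea \cite{CR05,ACM12,CLL17}, and
our scoring rule is the standard one for quantiles \cite{Gn11}. The new point
here is that the quantity being predicted is a price that the predictions
themselves influence, and that the scheme works at every equilibrium of a
dynamic game.

Truthful combinatorial auctions learn prices from random groups of bidders
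\cite{DNS06,AS19,AKS21}; see also the recent work of Rubinstein and Singla
\cite{RS26} on calibrated median prices. There the bidders come one at a time
and choose bundles, whereas here the items come one at a time. The closest
ancestor of our ladder is the binary search of Assadi, Kesselheim and Singla
\cite{AKS21}, which gives $O((\log\log m)^2)$ for XOS bidders. We borrow its
random groups, its choice of one group to be served, and its device of analyzing
a run from which one bidder is absent. We replace the search by one that
tolerates errors, in the spirit of \cite{RMKWS80}, and we squared steps as in
\cite{KL03}. We also draw the served group afresh for each item, so that bidders
keep a stake in their later bids.

Deng, Panigrahi and Zhang \cite{DPZ21} study online items with myopic buyers.
They also prove a polynomial lower bound for XOS valuations that are revealed
online, which is why our results on evolving information assume submodularity.
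Feldman et al.~\cite{FFLMR23} study truthful matching of online items to
forward-looking unit-demand buyers.

\section{A Motivating Example and Preliminaries}\label{sec:prel}

A small example shows what has to be prevented. Two additive bidders face $m$
first price auctions, and each is told only whether he won. Bidder $1$ values
every item at $1$ and bidder $2$ values every item at $0$. Bids are multiples of
$\eps$, where $1/\eps>1$ is an integer, and ties go to bidder $2$.

\begin{theorem}
This game has a Nash equilibrium whose welfare is $1/m$ of the optimum.
\end{theorem}
\begin{proof}
Bidder $2$ bids $0$ until he first loses, and bids $1$ from then on. Bidder $1$
bids $\eps$ on the last item and $0$ on the others, and so earns $1-\eps$. Under
any strategy his first purchase earns at most $1-\eps$, and each later purchase
costs more than $1$. Bidder $2$ earns $0$ and cannot do better.
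\end{proof}

The threat in this example is not credible, but \cite{PST12,FLS13} produce the
same loss with credible threats. Our auctions make threats of both kinds
impossible to carry out.

\subsection{Sequential Item Auctions as Games of Incomplete Information}

The items $1,\dots,m$ are sold in this order. Bidder $i$ has a monotone
valuation $v_i$ with $v_i(\emptyset)=0$, and his utility is his value minus his
net payment. We write $v(j\mid S)=v(S\cup\{j\})-v(S)$, and
$q(S)=\sum_{j\in S}q_j$ for a vector $q$. A valuation is \emph{subadditive} if
$v(S\cup T)\le v(S)+v(T)$ for all $S,T$. It is \emph{XOS} if every set $O$ has
\emph{supporting prices}: numbers $q_j\ge0$, $j\in O$, with $q(O)=v(O)$ and
$q(T)\le v(T)$ for all $T\subseteq O$. It is \emph{submodular} if $v(j\mid S)$
is non-increasing in $S$. Submodular valuations are XOS, and XOS valuations are
subadditive.

A \emph{state}, drawn from a common prior, specifies the valuations and a
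sequence of private signals for each bidder. Bidder $i$ sees his $j$th signal
just before auction $j$, and his first $j$ signals determine $v_i(S)$ for all
$S\subseteq\{1,\dots,j\}$. His \emph{type} is his valuation together with his
signals. We say that he \emph{knows his valuation} if the first signal
determines $v_i$, as it does in \cite{ST12}. We assume $\E[v_i([m])]<\infty$.

A \emph{sequential item auction} starts with a lottery that assigns a role to
each bidder. Part of its outcome may be announced publicly, and a bidder may
also be told his own role. For each item, the seller then collects one sealed
bid from each bidder, allocates the item or discards it, settles the payments,
and sends each bidder a private message. A bidder's message and bid determine
his own allocation and payment. The seller uses only the lottery, the bids on
her own item, fresh coins, and the numbers $n,m,\eps$. She knows neither the
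prior nor what happened in the other auctions. A strategy maps what a bidder has
seen, together with a private random \emph{seed}, to his next bid.

The auction is \emph{one-way} if the roles determine an ordering of the bidders
with the following property. In each auction, the message, allocation and
payment of a bidder depend only on the public announcement, the coins, and the
roles and bids of himself and his predecessors.

\begin{lemma}\label{lem:oneway}
In a one-way auction, fix the state, the seeds, the coins and the public
announcement. The bids of the members of an initial segment of the ordering
depend only on their own roles and strategies.
\end{lemma}
\begin{proof}
Their bids on item $j$ are determined by their roles, signals, seeds and earlier
messages. Those messages are determined by the coins and by the roles and
earlier bids within the segment. The claim follows by induction on $j$.
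\end{proof}

\subsection{Efficiency at Equilibrium}

A strategy profile is a \emph{Bayes-Nash equilibrium} if no bidder can raise his
expected utility by changing his strategy. It remains an equilibrium after
conditioning on the public announcement. We write $\opt$ for the expected value
of the best allocation, and $\sw$ for the expected value of the equilibrium
allocation. The price of anarchy is the worst ratio $\opt/\sw$. Let $Y_j$ be the
price paid for item $j$, with $Y_j=0$ if it is unsold, and put $\rev_j=\E[Y_j]$
and $\rev=\sum_j\rev_j$. Let $U$ be the total expected utility of the bidders
who are allowed to buy. Then $\sw=U+\rev$. In our auctions a bid of $0$ never
wins, so $U\ge0$ and $\rev$ is finite at equilibrium.

If the prior has finite support, we may cap the bids at any permitted bid that
exceeds all values. The proofs below remain valid under such a cap. The games
are then finite, so sequential equilibria exist \cite{KW82}.

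For submodular bidders we use a deviation that needs no knowledge of the future.
It is a version of the usual greedy argument \cite{LLN06}.

\begin{lemma}\label{lem:greedy}
Let $v$ be submodular, and let $q$ be supporting prices of a set $O$. The items
are offered in order at prices $\tau_j\in[0,\infty]$. Suppose that the bidder
buys $j$ exactly when $2\tau_j$ is at most its marginal value given his earlier
purchases. Then his utility is at least $\frac12\sum_{j\in O}(q_j-2\tau_j)^+$.
\end{lemma}
\begin{proof}
Let $S$ be the set that he buys. Summing marginal values gives
$v(S)\ge2\tau(S)$, so his utility is at least $v(S)/2$. Every $j\notin S$ has
$v(j\mid S)<2\tau_j$ by submodularity. For $T=\{j\in O:q_j>2\tau_j\}$ we get
\[
q(T)\le v(T)\le v(S)+\sum_{j\in T\setminus S}v(j\mid S)\le v(S)+2\tau(T).
\qedhere
\]
\end{proof}

\section{Sequential Auctions for Independent Bidders}\label{sec:indep}

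In this section the types of different bidders are independent. The
\emph{appraised auction} has two parameters, an integer $k$ with $2\le k<n$ and
a number $\delta\in(0,1/2]$. Bids are non-negative multiples of $\eps$.

The lottery selects a uniformly random set $A$ of $k$ \emph{appraisers}, which
is announced. The other bidders form the set $B$ of \emph{buyers}. A uniformly
random appraiser $w\in A$ is \emph{active} for the whole sale, and the other
appraisers are \emph{passive}. No bidder is told who is active. Item $j$ is sold
as follows.
\begin{enumerate}
\item Everybody submits a bid. An appraiser's bid is called his \emph{estimate}.
\item Among the buyers who bid strictly more than the active appraiser's
estimate, the one of smallest index wins and pays his bid. If there is no such
buyer, the item is unsold. Each buyer is told only whether he won.
\item Each passive appraiser is independently \emph{audited} with probability
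$1/m$. An audited appraiser whose estimate was $e$ is told $Y_j$ and receives
$\eps\,(1-\loss(e,Y_j))$, where
\[
\loss(e,y)=\delta\,(g(e)-g(y))^++(1-\delta)\,(g(y)-g(e))^+,
\qquad g(x)=\frac{x}{1+x}.
\]
All other appraisers receive nothing and learn nothing.
\end{enumerate}
The expected total payment to the appraisers is at most $k\eps$. The auction is
one-way: the active appraiser comes first, then the buyers by index, and then
the passive appraisers.

\subsection{Estimates at Equilibrium}

Fix an equilibrium and condition on $A$. Until the last step of each proof, all
expectations, including $U$ and $\rev_j$, are conditional on $A$. Let $\opt_B$
be the expected value of the best allocation to the buyers. Removing the
appraisers from an optimal allocation shows that
\begin{equation}\label{eq:drop}
\E_A[\opt_B]\ge(1-k/n)\,\opt .
\end{equation}

Let $e_{aj}$ be the estimate that appraiser $a$ submits for item $j$ if he has
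never been audited. It is a function of his type and seed. The active appraiser
is never audited, so the reserve for item $j$ is $e_{wj}$. Call $e$ a
\emph{possible estimate} of $a$ for $j$ if $\Pr[e_{aj}=e]>0$. Write $\Pr_a$ for
probability conditional on $a$ being passive.

\begin{lemma}\label{lem:quantile}
Every possible estimate $e$ of $a$ for $j$ satisfies
$\Pr_a[Y_j>e]\le\delta\le\Pr_a[Y_j\ge e]$.
\end{lemma}
\begin{proof}
Consider the following deviation. If $a$ has not been audited before item $j$
and $e_{aj}=e$, he submits $e+\eps$, and he then continues as if he had
submitted $e$. If he is active, his utility is $0$ whatever he does. If he is
passive, no other bid and none of his own messages change, so only his payment
for item $j$ is affected. In that case $Y_j$ is independent of his type, his
seed and his audits. The event that he is passive, has $e_{aj}=e$, and is first
audited at item $j$ has positive probability. Since $Y_j$ is a multiple of
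$\eps$,
\[
\loss(e+\eps,Y_j)-\loss(e,Y_j)
=\bigl(g(e+\eps)-g(e)\bigr)\bigl(\delta-\mathbf 1[Y_j>e]\bigr).
\]
The deviation is not profitable, so $\Pr_a[Y_j>e]\le\delta$. (If $e$ equals a
cap on the bids, this inequality is trivial.) For $e>0$, the deviation to
$e-\eps$ gives $\Pr_a[Y_j>e-\eps]\ge\delta$ in the same way. For $e=0$ the
second inequality is trivial.
\end{proof}

Each appraiser predicts the price that results from the other appraisers'
reserves, and the appraisers need not agree. Looking at the highest and the
lowest estimate still gives what we need.

\begin{lemma}\label{lem:reserve}
For every item $j$:
\begin{enumerate}
\item[(a)] there is a permitted bid
$M_j\le\frac{k}{(k-1)\delta}\rev_j+\eps$ that exceeds every possible estimate
for $j$;
\item[(b)] there is an appraiser $a$ with $\Pr_a[j\text{ is sold}]\le\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $e$ is a possible estimate of $a$, then Lemma~\ref{lem:quantile} gives
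$\delta e\le\E[Y_j\mid w\ne a]\le\frac{k}{k-1}\rev_j$. Let $M_j$ be the largest
possible estimate plus $\eps$. (Under a cap, $M_j$ may exceed the cap, but then
no deviation below uses it.) For (b), let $e^*$ be the smallest possible
estimate of any appraiser, and let $a$ be an appraiser for whom it is possible.
Whoever is active, a sale implies $Y_j>e_{wj}\ge e^*$ almost surely. Hence
$\Pr_a[j\text{ is sold}]\le\Pr_a[Y_j>e^*]\le\delta$.
\end{proof}

Say that item $j$ is \emph{open} to buyer $i$ if no buyer of smaller index bids
above the reserve. Let $F_i$ be the set of items that are open to $i$. By
Lemma~\ref{lem:oneway}, $F_i$ does not change when $i$ deviates. It is a
function of $w$ and of the types and seeds of his predecessors, so it is
independent of his own type. It contains every item that is unsold at
equilibrium. A bid of $M_j$ by buyer $i$ wins exactly when $j\in F_i$.

\subsection{Bayes-Nash Price of Anarchy}

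\begin{theorem}\label{thm:xos}
Suppose that the types are independent and that the bidders know their
valuations, which are XOS. Every Bayes-Nash equilibrium of the appraised auction
with $\delta=1/2$ satisfies
\[
\sw\ \ge\ \frac{k-1}{2k}\Bigl(1-\frac kn\Bigr)\opt-\frac{m\eps}{2}.
\]
\end{theorem}
\begin{proof}
Put $\alpha=(k-1)/(2k)$. By Lemma~\ref{lem:reserve}(b), each item is unsold with
probability at least $\frac{k-1}{k}\cdot\frac12=\alpha$. Together with
Lemma~\ref{lem:reserve}(a), this gives
\begin{equation}\label{eq:open}
\Pr[j\in F_i]\ge\alpha\qquad\text{and}\qquad \alpha M_j\le\rev_j+\eps/2 .
\end{equation}

Buyer $i$ can deviate as follows. He draws fresh valuations $v'_{-i}$ for the
other buyers from the prior. Let $O_i$ be his bundle in a fixed optimal
allocation to the buyers for the profile $(v_i,v'_{-i})$, and let $q$ be its
supporting prices. He bids $M_j$ on each $j\in O_i$ with $q_j>M_j$, and $0$ on
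all other items. His utility is at least
$\sum_{j\in O_i\cap F_i}(q_j-M_j)^+$. The set $F_i$ is independent of $(O_i,q)$,
so his equilibrium utility is at least
\[
\alpha\,\E\Bigl[\sum_{j\in O_i}(q_j-M_j)^+\Bigr]
\ \ge\ \alpha\,\E\bigl[v_i(O_i)-M(O_i)\bigr].
\]
The profile $(v_i,v'_{-i})$ has the same distribution as the true profile, and
the optimal bundles of one profile are disjoint. Summing over the buyers and
using \eqref{eq:open}, we get
\[
U\ \ge\ \alpha\,\opt_B-\alpha\sum_jM_j\ \ge\ \alpha\,\opt_B-\rev-m\eps/2 .
\]
Add $\rev$ to both sides, average over $A$, and apply \eqref{eq:drop}.
\end{proof}

Taking $k=\lceil\sqrt n\,\rceil$ gives a price of anarchy of $2+O(1/\sqrt n)$.
For $n\ge6$, taking $k=2$ gives at most $6$. For $n\le5$ the lottery can simply
award all items to one random bidder, which gives at most $n$. So the ratio need
never exceed $6$.

The deviation above selects a bundle at the outset. A submodular buyer can do
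without this.

\begin{corollary}\label{cor:evolving}
Suppose that the types are independent and the valuations are submodular, but
that the bidders may learn their values over time. With $\delta=1/2$, every
Bayes-Nash equilibrium satisfies
$\sw\ge\frac{k-1}{4k}(1-\frac kn)\opt-m\eps/2$.
\end{corollary}
\begin{proof}
Buyer $i$ bids $M_j$ if $2M_j$ is at most his current marginal value for $j$,
and bids $0$ otherwise. Define $O_i$ and $q$ as before; they are now used only
in the analysis. Apply Lemma~\ref{lem:greedy} with $\tau_j=M_j$ for $j\in F_i$
and $\tau_j=\infty$ otherwise. His expected utility is at least
$\frac\alpha2\E[v_i(O_i)-2M(O_i)]$. Hence
$U\ge\frac\alpha2\opt_B-\rev-m\eps/2$, and we finish as before.
\end{proof}

\subsection{Subadditive Bidders}

A subadditive bundle can lose much of its value when a few of its items are
missing, so a median reserve is no longer sufficient. We let the lottery choose
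the quantile. Put $L=\lceil\log_2\log_2(4m)\rceil$ and $\delta_\ell=2^{-2^\ell}$.
The lottery draws $\ell$ uniformly from $\{0,\dots,L-1\}$ and announces
$\delta=\delta_\ell$. We take $k=2$ and assume $n\ge3$; for $n\le2$ a random
bidder can again be given everything.

\begin{theorem}\label{thm:subadd}
Suppose that the types are independent and that the bidders know their
valuations, which are subadditive. Every Bayes-Nash equilibrium of this auction
satisfies
\[
\sw\ \ge\ \frac{1-2/n}{16L}\,\opt-\frac{m\eps}{4}.
\]
\end{theorem}
\begin{proof}
Condition on $A$ and $\delta$. For a profile $v$ of the buyers' valuations, let
$f_v(x)$ be the maximum of $\sum_{i\in B}\E[v_i(X_i)]$ over random sets $X_i$
with $\sum_{i\in B}\Pr[j\in X_i]\le x$ for every $j$. Put $f(x)=\E_v[f_v(x)]$.
Using an optimal allocation with probability $1/2$ shows that
$f(1/2)\ge\opt_B/2$. Subadditivity gives
$f_v(x)\le x\sum_j\max_{i\in B}v_i(\{j\})$, so $f(x)\le xm\,\opt_B$. Since
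$\delta_{\ell+1}=\delta_\ell^2$ and $\delta_L\le1/(4m)$,
\begin{equation}\label{eq:telescope}
\sum_{\ell=0}^{L-1}\bigl(f(\delta_\ell)-f(\delta_\ell^2)\bigr)
=f(1/2)-f(\delta_L)\ \ge\ \opt_B/4 .
\end{equation}

Name the appraisers $1$ and $2$. By Lemma~\ref{lem:reserve}(b), the items can be
split into sets $G_1$ and $G_2$ so that each item of $G_a$ is sold with
probability at most $\delta$ when $a$ is active. For given types and seeds, let
$F_i^a$ be the set of items that are open to $i$ when $a$ is active. Define
\[
T_i=(G_1\setminus F_i^1)\cup(G_2\setminus F_i^2).
\]
An item that is not open to $i$ is sold, so $\Pr[j\in T_i]\le\delta$ for every
$j$.

Buyer $i$ deviates as follows. He draws $v'_{-i}$ from the prior, and then draws
$X_i$ from his part of a fixed maximizer for $f_{(v_i,v'_{-i})}(\delta)$. He
bids $M_j$ on each $j\in X_i$ with $M_j\le v_i(\{j\})$, and $0$ on all other
items. Skipping an item with $M_j>v_i(\{j\})$ costs him less than $M_j$ in
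value, so his utility is at least $v_i(X_i\cap F_i)-M(X_i)$. Every item lies in
$F_i^1\cup F_i^2\cup T_i$, and each appraiser is active with probability $1/2$.
Therefore
\[
\E[v_i(X_i\cap F_i)]
=\tfrac12\,\E\bigl[v_i(X_i\cap F_i^1)+v_i(X_i\cap F_i^2)\bigr]
\ \ge\ \tfrac12\,\E\bigl[v_i(X_i)-v_i(X_i\cap T_i)\bigr].
\]

We now sum over the buyers. For each $i$, the profile $(v_i,v'_{-i})$ has the
prior distribution, and this profile and $X_i$ are jointly independent of $T_i$.
So we may evaluate all the terms at one common random profile. This gives
$\sum_i\E[v_i(X_i)]=f(\delta)$. For each fixed profile, the random sets
$X_i\cap T_i$ satisfy $\sum_i\Pr[j\in X_i\cap T_i]\le\delta^2$, and hence
$\sum_i\E[v_i(X_i\cap T_i)]\le f(\delta^2)$. Finally, by
Lemma~\ref{lem:reserve}(a),
\[
\sum_i\E[M(X_i)]\le\delta\sum_jM_j\le2\,\rev+m\eps/2 .
\]
Combining these bounds with $U\ge0$,
\[
2(U+\rev)\ \ge\ U+2\,\rev\ \ge\
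\tfrac12\bigl(f(\delta)-f(\delta^2)\bigr)-m\eps/2 .
\]
Average over $\delta$ using \eqref{eq:telescope}, and over $A$ using
\eqref{eq:drop}.
\end{proof}

\section{Sequential Auctions for Correlated Bidders}\label{sec:corr}

We now allow an arbitrary prior, and assume that the valuations are submodular.
An appraiser's quantile may then say little about the state that has actually
occurred, so the \emph{ladder auction} learns its prices from the bids instead.
It pays no subsidies. Put
\[
K=\lceil\log_2(16m)\rceil,\qquad h=\lceil\log_2(K+3)\rceil,\qquad
R=10h=O(\log\log m).
\]
The permitted bids are $0,\eps,2\eps,4\eps,8\eps,\dots$.

The lottery assigns each bidder independently to a \emph{class}. He is placed in
class $0$ with probability $1/3$, and in each of the classes $1,\dots,2R$ with
probability $1/(3R)$. The members of class $0$ are called \emph{scouts}. Each
bidder is told only his own class.

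For item $j$, the seller collects the bids $b_{ij}$ and computes a
\emph{threshold} $\tau_{ij}$ for each bidder. Bidder $i$ wins if
$b_{ij}\ge\tau_{ij}$, and then pays $\tau_{ij}$. Win or lose, his message is
$\tau_{ij}$. Thresholds are infinite except as specified below.

With probability $1/(2m)$ the auction is a \emph{test}, in the manner of
\cite{BDM64}. One uniformly random bidder gets a random threshold, drawn from a
fixed distribution whose support is the set of positive permitted bids.
Otherwise the seller proceeds as follows.
\begin{enumerate}
\item Let $a$ be the highest bid of a scout, or $0$ if there are no scouts. Set
$\beta=\max\{a/2^K,\eps\}$ and $\lambda=s=0$.
\item For $c=1,\dots,2R$ in turn, class $c$ gets the \emph{level} $\lambda+2^s$
and the price $p_c=\beta\,2^{\lambda+2^s}$. The class is \emph{claimed} if one
of its members bids at least $p_c$. If it is claimed, increase $\lambda$ by
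$2^s$ and then increase $s$ by $1$. If it is not, replace $s$ by
$\max\{s-1,0\}$.
\item Draw a \emph{lucky} class $c$ uniformly from $\{1,\dots,2R\}$. A member of
this class gets the threshold $p_c$, unless a member of smaller index bid at
least $p_c$.
\end{enumerate}
Thus each price is a markup on the last price that was claimed. The markup is
squared after a claim, and otherwise falls to its square root, but never below
$2$. At most one bidder wins, and every finite threshold is $\eps$ times a power
of two.

Order the bidders by class, and by index within a class. The auction is one-way,
and a bidder's threshold does not depend on his own bid. By
Lemma~\ref{lem:oneway}, \emph{a deviation by bidder $i$ changes none of his
thresholds}, and hence none of his messages. He can therefore alter some of his
bids and leave all the others as they were.

\subsection{Bids at Equilibrium}

The tests ensure that the scouts reveal the scale of each item's value.

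\begin{lemma}\label{lem:bids}
At every Bayes-Nash equilibrium, the following hold almost surely for all $i$
and $j$.
\begin{enumerate}
\item[(a)] $b_{ij}\le v_i(\{j\})$.
\item[(b)] If $i$ is a scout and no auction before $j$ was a test, then
$v_i(\{j\})\le\max\{4b_{ij},2\eps\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=v_i(\{j\})$, which bidder $i$ knows when he bids on $j$.

(a) Whenever $b_{ij}>x$, let him bid the largest permitted bid that is at most
$x$. The only effect is that he gives up item $j$ when $x<\tau_{ij}\le b_{ij}$.
This saves him $\tau_{ij}$ and costs him at most $x$ in value. If $b_{ij}>x$ has
positive probability, then so has the event that he is also tested at the
threshold $b_{ij}$. The deviation is then profitable.

(b) If $x>2\eps$, let $b'$ be the largest permitted bid strictly below $x/2$.
Then $b'\ge x/4$. Consider the event that $i$ is a scout, all his earlier
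thresholds were infinite, $x>2\eps$, and $b_{ij}<b'$. He can observe this event,
and it contains every violation of (b). Suppose that it has positive
probability, and let him bid $b'$ on it. The only effect is that he also wins
$j$ when he is tested at a threshold in $(b_{ij},b']$, which has positive
probability. A scout can win only in a test. With probability at least $1/2$,
independently of the past, there is no later test, and then $j$ is his only
item. So winning $j$ adds at least $x/2$ to his expected value, at a price below
$x/2$. The deviation is profitable, a contradiction.
\end{proof}

A class may go unclaimed at a low price simply because the bidder who wants the
item is in another class. An ordinary binary search never recovers from such an
answer. The next lemma says that the ladder can be kept low only by leaving a
constant fraction of the classes cheap and unclaimed. It is proved in
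Appendix~A.

\begin{lemma}\label{lem:ladder}
Let $t$ be an integer with $1\le t\le2^h$. If none of the classes $1,\dots,R$ is
claimed at a level $t$ or higher, then at least $R/4$ of these classes are
unclaimed and have level at most $t$.
\end{lemma}

\subsection{Bayes-Nash Price of Anarchy}

\begin{theorem}\label{thm:corr}
For submodular valuations, an arbitrary prior and arbitrary signals, every
Bayes-Nash equilibrium of the ladder auction satisfies
\[
\sw\ \ge\ \frac{\opt-16m\eps}{1152\,R}.
\]
In particular, the price of anarchy is $O(\log\log m)$.
\end{theorem}
\begin{proof}
For each state, fix an optimal allocation of all the items and supporting prices
for its bundles. Let $o(j)$ be the \emph{owner} of item $j$ in this allocation,
and let $q_j$ be the supporting price of $j$. Then $\sum_jq_j$ is the optimal
welfare of the state.

Any bidder can deviate by always bidding the largest permitted bid that is at
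most half of his current marginal value. His thresholds do not change, and he
wins $j$ exactly when $2\tau_{ij}$ is at most that marginal value. By
Lemma~\ref{lem:greedy}, he gains at least $q_j/4$ for each item $j$ that he owns
with $\tau_{ij}\le q_j/4$. Adding the revenue, we obtain
\begin{equation}\label{eq:Z}
\sw\ \ge\ \sum_j\E[Z_j],\qquad\text{where}\quad
Z_j=Y_j+\frac{q_j}{4}\,\mathbf 1\bigl[\tau_{o(j),j}\le q_j/4\bigr]
\end{equation}
is evaluated in the equilibrium play.

Fix a state and an item $j$. Write $o=o(j)$ and $q=q_j$, and let
$\mu=\max_{i\ne o}v_i(\{j\})$, with $\mu=0$ if $n=1$. We claim that, for almost
every state,
\begin{equation}\label{eq:item}
\E[Z_j\mid\text{state}]\ \ge\ \frac{q-8\mu/2^K-8\eps}{576\,R}.
\end{equation}
Since $Z_j\ge0$, we may assume that the numerator is positive.

Fix a bidder other than $o$ who attains $\mu$. Let $\mathcal E$ be the event
that he is a scout and that none of the auctions $1,\dots,j$ is a test. (If
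$n=1$, only the second condition applies.) Its probability is at least
$\frac13\cdot\frac12=\frac16$. Condition on the seeds, on the classes of all
bidders other than $o$, on the coins of the earlier auctions, and on the coin
that decides whether auction $j$ is a test, and suppose that $\mathcal E$ holds.
The class of $o$ and the lucky class of auction $j$ are still independent and
have their original distributions.

Define the \emph{reference run} to be the play in which $o$ is placed in class
$2R$. By Lemma~\ref{lem:oneway}, whatever the actual class of $o$, the bidders
who precede him bid exactly as in the reference run. Each bidder is in class
$2R$ with positive probability, independently of everything else, so
Lemma~\ref{lem:bids} holds almost surely in the reference run too. Let $a$ and
$\beta$ be the quantities computed for item $j$ in that run.
Lemma~\ref{lem:bids} gives $a\le\mu\le\max\{4a,2\eps\}$, and therefore
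\[
\beta\le\mu/2^K+\eps<q/8\qquad\text{and}\qquad\mu\le2^{K+2}\beta .
\]
Let $t^*$ be the largest integer with $\beta2^{t^*}\le q/4$. Then $t^*\ge1$ and
$\beta2^{t^*}>q/8$. We distinguish two cases, according to what happens in the
reference run.

\emph{Case 1: some class $c\le R$ is claimed at a level $t^*$ or higher.} With
probability $\frac13\cdot\frac1{2R}$, the owner is in one of the classes
$R+1,\dots,2R$ and class $c$ is lucky. The classes $0,\dots,R$ then bid as in
the reference run, and the item is sold for more than $q/8$. The conditional
expectation of $Z_j$ is thus at least $q/(48R)$.

\emph{Case 2: there is no such class.} The members of the classes $1,\dots,R$
bid at most $\mu\le2^{K+2}\beta$, so none of these classes is claimed at a level
$K+3$ or higher either. Apply Lemma~\ref{lem:ladder} with
$t=\min\{t^*,K+3\}\le2^h$. At least $R/4$ classes $c\le R$ are unclaimed and
have $p_c\le q/4$. Suppose that the owner is in one of these classes and that
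this class is lucky. His predecessors bid as in the reference run, so the price
of the class is unchanged and no earlier member claims it. His threshold is then
at most $q/4$. This happens with probability at least
$\frac R4\cdot\frac1{3R}\cdot\frac1{2R}=\frac1{24R}$, so the conditional
expectation of $Z_j$ is at least $q/(96R)$.

In both cases we get at least $q/(96R)$. Multiplying by
$\Pr[\mathcal E]\ge1/6$ proves \eqref{eq:item}.

For every item, $\mu$ is at most the optimal welfare of the state. Since
$2^K\ge16m$, the terms $8\mu/2^K$ add up to at most half of that welfare. Sum
\eqref{eq:item} over the items, take the expectation over the state, and apply
\eqref{eq:Z}. This gives $\sw\ge(\opt/2-8m\eps)/(576R)$.
\end{proof}

A designer who does not know which of our assumptions hold can let the lottery
choose publicly among the auctions of Sections~\ref{sec:indep}
and~\ref{sec:corr}. The resulting auction has all of the guarantees at once, up
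to a constant factor.

\section*{Appendix A: Proof of Lemma~\ref{lem:ladder}}

Consider only the classes $1,\dots,R$. The \emph{exponent} of a class is the
value of $s$ when that class is reached. Call an unclaimed class \emph{cheap} if
its level is at most $t$, and \emph{dear} otherwise. Let $C$, $G$ and $D$ be the
numbers of claimed, cheap and dear classes, so that $R=C+G+D$.

The variable $\lambda$ never decreases, and it equals $0$ or the level of the
last claimed class. Hence $\lambda<t$ throughout. A claimed class with exponent
$s$ has $2^s<t\le2^h$, so $s$ never exceeds $h$. A class with exponent $0$ has
level $\lambda+1\le t$, so it is never dear.

We show that at most two dear classes have any given exponent
$\sigma\in\{1,\dots,h\}$. At the first such class we have $t-\lambda<2^\sigma$.
After each such class the exponent drops to $\sigma-1$. It can return to
$\sigma$ only through a claim with exponent $\sigma-1$, which adds
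$2^{\sigma-1}$ to $\lambda$. A third dear class with exponent $\sigma$ would
need two such claims after the first. These would add $2^\sigma$ to $\lambda$
and take it above $t$, which is impossible. Therefore $D\le2h$.

Each claimed class raises $s$ by one, and each unclaimed class lowers it by at
most one. Since $s$ starts at $0$ and ends at most at $h$, we have
$C\le h+G+D$. Consequently
\[
10h=R=C+G+D\ \le\ h+2G+2D\ \le\ 5h+2G,
\]
and so $G\ge5h/2=R/4$. \qed

\end{document}
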